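\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\calf}{\mathcal F}
\newcommand{\cals}{\mathcal S}
\newcommand{\calk}{\mathcal K}
\newcommand{\cale}{\mathcal E}
\newcommand{\sC}{\mathsf C}
\newcommand{\cd}{\check d}
\newcommand{\mn}{\mathfrak n}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\wn}[1]{\|#1\|_{(\gamma)}}

\begin{document}

\title{Martingale Expansion in Mixed Normal Limit\\ by a Random Mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
We give a short proof of Yoshida's second-order expansion for a martingale with a mixed normal limit. At the frequencies that enter the hypotheses, the exponential martingale acts as convolution with a random mollifier. Taylor's formula for this convolution yields the expansion, and the first two moments of the mollifier yield the adaptive random symbol. The proof needs no decay estimate for the characteristic function of the statistic, no local limit theorem and no generalized Wiener functionals. The statistic is integrated by parts three times, whatever its dimension, so the theorem is obtained under weaker smoothness conditions than the original ones.

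\medskip
\noindent{\it Keywords and phrases}\quad
Asymptotic expansion, martingale, mixed normal distribution, Malliavin calculus, random symbol, mollifier, total variation.

\section{Introduction}

An asymptotic expansion identifies the leading error in a limit theorem. For martingales with a normal limit, Mykland \cite{Mykland} obtained such expansions for smooth test functions, and Yoshida \cite{Y97} reached measurable test functions through the Malliavin calculus. When volatility is estimated on a fixed time interval, however, the limiting variance is random. The expansion for this case is Theorem 1 of Yoshida \cite{Y13}. It has been applied to power variations \cite{PY}, to pre-averaging estimators \cite{PVY1} and to the Euler scheme \cite{PVY2}.

The proof in \cite{Y13} is carried out in the frequency domain. The characteristic function is split into three terms. The terms and their derivatives are bounded by integrating by parts at least $\cd+3$ times, $\cd$ being the dimension, partly against weights that depend on the frequency. Fourier inversion then gives an expansion of a truncated density, and the truncation is removed by means of Watanabe's generalized functionals. Nualart and Yoshida \cite{NY} combined this Fourier scheme with interpolation to treat Skorohod integrals. Recently Fukasawa \cite{Fukasawa} found an elementary argument for stochastic volatility models. It relies on a normal limit and on an independent Brownian component, neither of which is available here.

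Let us explain the difficulty and the way around it. Suppose that the statistic is just a one-dimensional martingale $M_n$, with bracket $C_n\to C_\infty$. We want to expand the law of $M_n$, but the hypotheses concern the expectation of
\[
e^{iuM_n}\,e^{(C_n-C_\infty)u^2/2}.
\]
The second factor may grow in $u$, so it is not the Fourier transform of a measure. On the other hand, the hypotheses involve only the range $|u|\le 1/h$ and an event on which $|C_n-C_\infty|\le h^2$, for one and the same small number $h$. After a smooth cutoff to this range, the second factor is the Fourier transform of a random mollifier of width $h$. This mollifier has mass one, mean zero and second moment $-(C_n-C_\infty)$. Hence Taylor's formula compares the two expectations with an error $O(h^3)$, and $h^3$ is negligible in the expansion. A perturbation of $M_n$ merely translates the mollifier.

The aim of this article is to prove the whole of Theorem 1 of \cite{Y13} in this way. The formulation, the use of the exponential martingale and the transfer of nondegeneracy to the perturbed statistic come from \cite{Y13}, but no result of that paper is used. Smoothing by a fixed kernel with vanishing moments, with the error estimated by Taylor's formula and integration by parts under a cutoff of the Malliavin determinant, is the regularization method of Bally, Caramellino and Poly \cite{BCP}; see also \cite{BC}. Lemmas \ref{ibp}--\ref{smooth} below are versions of these standard tools. What appears to be new is to let the kernel be random and to read its moments off the exponential martingale.

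Section \ref{sec2} introduces the functionals and Section \ref{sec3} the random symbols. The theorem is stated in Section \ref{sec4} and proved in Section \ref{sec5}, whose main step is Section \ref{sec53}.

\section{Functionals}\label{sec2}

On a stochastic basis $(\Omega,\calf,(\calf_t)_{t\in[0,1]},P)$ with $\calf=\calf_1$, consider
\[
Z_n=M_n+W_n+r_nN_n .
\]
Here $M_n$ is the terminal value of a $d$-dimensional martingale with terminal bracket $C_n$, the variables $W_n$ and $N_n$ are $\bbR^d$-valued, and $0<r_n\to0$. We may assume $r_n\le1$. A reference variable $F_n$ takes values in $\bbR^{d_1}$, and $\cd=d+d_1$. Given $\calf$-measurable $C_\infty,W_\infty,F_\infty$, put
\[
\mathring C_n=r_n^{-1}(C_n-C_\infty),\qquad
\mathring W_n=r_n^{-1}(W_n-W_\infty),\qquad
\mathring F_n=r_n^{-1}(F_n-F_\infty).
\]
\begin{description}
\item[{[B1]}] (i) $(M_n,N_n,\mathring C_n,\mathring W_n,\mathring F_n)$ converges $\calf$-stably to
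$(M_\infty,N_\infty,\mathring C_\infty,\mathring W_\infty,\mathring F_\infty)$, which is defined on an extension of $(\Omega,\calf,P)$.

(ii) Conditionally on $\calf$, $M_\infty$ has the law $N_d(0,C_\infty)$.
\end{description}
We write $Z_\infty=M_\infty+W_\infty$, $Q_n=(M_n+W_\infty,F_\infty)$ and, for $n\le\infty$,
\[
X_n=(Z_n,F_n),\qquad R_n=(\mathring W_n+N_n,\mathring F_n).
\]
Then $X_n=Q_n+r_nR_n$ for finite $n$, and [B1] gives
\begin{equation}\label{law}
(X_n,R_n,\mathring C_n)\to^d(X_\infty,R_\infty,\mathring C_\infty).
\end{equation}
Points of $\bbR^{\cd}$ are written $y=(z,x)$ and frequencies $\zeta=(u,v)$.

As in \cite{Y13}, $\Omega$ is the product of a probability space and a Wiener space, and the Malliavin calculus acts on the second factor. The derivative is $D$, its adjoint is $\delta$, and $\bbD_{s,p}$ is the Sobolev space with norm $\|\cdot\|_{s,p}$. A sequence is \emph{bounded in} $\bbD_{s,\infty}=\bigcap_p\bbD_{s,p}$ if it is bounded in each $\bbD_{s,p}$. The Malliavin covariance matrix of $Y$ is $\sigma_Y$, and $\Delta_Y=\det\sigma_Y$.

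\section{Random symbol}\label{sec3}

A random symbol is a finite sum $\varsigma(z,iu,iv)=\sum_jc_j(z)(iu)^{m_j}(iv)^{n_j}$, where the $c_j(z)$ are jointly measurable in $(\omega,z)\in\Omega\times\bbR^d$ and $E|c_j(Z_\infty)|<\infty$. It defines a tempered distribution
\[
T_\varsigma(f)=\sum_jE\big[c_j(Z_\infty)\,(\partial_z^{m_j}\partial_x^{n_j}f)(X_\infty)\big],\qquad f\in\cals,
\]
where $\cals$ is the Schwartz space. In particular, $T_1$ is the law of $X_\infty$. If $C_\infty$ is invertible and $F_\infty$ has a density $p^{F_\infty}$, as is the case under the conditions below, conditioning on $\calf$ shows that
\[
T_\varsigma=\sum_j(-\partial_z)^{m_j}(-\partial_x)^{n_j}
\Big(E\big[c_j(z)\phi(z;W_\infty,C_\infty)\,\big|\,F_\infty=x\big]\,p^{F_\infty}(x)\Big),
\]
with $\phi(z;W,C)$ the $N_d(W,C)$ density. This is the expression denoted in \cite{Y13} by
$E[\varsigma(z,\partial_z,\partial_x)^*\{\phi(z;W_\infty,C_\infty)\delta_x(F_\infty)\}]$.

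Choose a measurable $\tilde C_\infty(z)=\tilde C_\infty(\omega,z)$ with
$\tilde C_\infty(Z_\infty)=E[\mathring C_\infty\,|\,\calf\vee\sigma[M_\infty]]$, and define $\tilde W_\infty,\tilde N_\infty,\tilde F_\infty$ likewise from $\mathring W_\infty,N_\infty,\mathring F_\infty$. These limits have all moments, by [B2] below and Fatou's lemma. The \emph{adaptive symbol} is
\[
\usig(z,iu,iv)=\tfrac12\tilde C_\infty(z)[(iu)^{\otimes2}]+\big(\tilde W_\infty(z)+\tilde N_\infty(z)\big)[iu]+\tilde F_\infty(z)[iv].
\]
By the tower property,
\begin{equation}\label{adaptive}
T_{\usig}(f)=E\big[R_\infty\cdot\nabla f(X_\infty)+\tfrac12\mathring C_\infty[\nabla_z^2f(X_\infty)]\big].
\end{equation}

Let $w_\gamma(y)=(1+|y|)^\gamma$ for $\gamma>0$, so that $w_\gamma(y+y')\le w_\gamma(y)w_\gamma(y')$. For a tempered distribution $T$ put
\[
\wn T=\sup\{|T(f)|;\ f\in\cals,\ |f|\le w_\gamma\}.
\]
This quantity is lower semicontinuous under pointwise convergence on $\cals$. If it is finite, then by the Riesz theorem $T$ is a measure and $\wn T=\int w_\gamma\,d|T|$. Thus estimates for smooth test functions automatically extend to measurable ones. The Fourier transform is $\hat T(\zeta)=\int e^{i\zeta\cdot y}\,T(dy)$.

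\section{Asymptotic expansion formula}\label{sec4}

Let $\xi_n$ be real $\calf$-measurable truncation functionals.
\begin{description}
\item[{[B2]$_\ell$}] (i) $W_\infty,F_\infty\in\bbD_{\ell+1,\infty}$ and $C_\infty\in\bbD_{\ell,\infty}$.

(ii) $M_n,N_n,\mathring W_n,\mathring F_n$ are bounded in $\bbD_{4,\infty}$, and $\mathring C_n,\xi_n$ are bounded in $\bbD_{3,\infty}$.

\item[{[B3]}] (i) $\pi_n:=P[|\xi_n|>1/2]\to0$.

(ii) For some constant $a\in(0,1/3)$, $|C_n-C_\infty|>r_n^{1-a}$ implies $|\xi_n|\ge1$.

(iii) For every $p\ge2$, $\limsup_nE[1_{\{|\xi_n|\le1\}}\Delta_{Q_n}^{-p}]<\infty$ and $(\det C_\infty)^{-1}\in L^p$.
\end{description}
Fix $\psi\in C^\infty(\bbR;[0,1])$ with $\psi(t)=1$ for $|t|\le1/2$ and $\psi(t)=0$ for $|t|\ge1$. Let $\psi_n=\psi(\xi_n)$ and
\begin{gather*}
e_n(u)=\exp\big(iM_n[u]+\tfrac12C_n[u^{\otimes2}]\big),\qquad
\Psi_\infty(\zeta)=\exp\big(iW_\infty[u]-\tfrac12C_\infty[u^{\otimes2}]+iF_\infty[v]\big),\\
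\Phi_n(\zeta)=E\big[\psi_n\,(e_n(u)-1)\,\Psi_\infty(\zeta)\big].
\end{gather*}
The function $\Phi_n$ is smooth, because $C_n-C_\infty$ is bounded on $\{\psi_n\ne0\}$. Note that $\Psi_\infty(\zeta)=E[e^{i\zeta\cdot X_\infty}|\calf]$.
\begin{description}
\item[{[B4]$_{\ell,\mn}$}] There is a symbol $\osig(iu,iv)=\sum_jc_j(iu)^{m_j}(iv)^{n_j}$, the \emph{anticipative symbol}, with $c_j\in\bbD_{\ell,\infty}$ and $|n_j|\le\mn$, such that for all $\zeta$ and all multi-indices $\alpha$,
\[
r_n^{-1}\partial^\alpha\Phi_n(\zeta)\to\partial^\alpha\tilde\Phi(\zeta),
\qquad\text{where }\ \tilde\Phi(\zeta)=E[\Psi_\infty(\zeta)\,\osig(iu,iv)].
\]
\end{description}
Thus $\tilde\Phi=\hat T_{\osig}$. The approximation to the law of $X_n$ is
\[
p_n=T_1+r_n\big(T_{\usig}+T_{\osig}\big).
\]
Let $\cale(M,\gamma)$ be the class of measurable $f:\bbR^{\cd}\to\bbR$ with $|f(z,x)|\le M(1+|z|+|x|)^\gamma$. Put
\begin{gather*}
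h_n=r_n^{(1-a)/2},\qquad \Lambda_n=\{\zeta\in\bbR^{\cd};\ |\zeta|\le1/h_n\},\\
\epsilon(k,n)=\max_{|\alpha|\le k}\frac1{(2\pi)^{\cd}}\int_{\Lambda_n}\big|\partial^\alpha(\Phi_n-r_n\tilde\Phi)\big|\,d\zeta,
\qquad
\Delta_n(f)=\Big|E[f(Z_n,F_n)]-\int f\,p_n\,dy\Big|.
\end{gather*}

\begin{theorem}\label{main}
Let $\ell\ge3\vee(\mn+1)$, and assume {\rm[B1], [B2]$_\ell$, [B3]} and {\rm[B4]$_{\ell,\mn}$}. Let $M,\gamma>0$ and $\theta\in(0,1)$. Then $p_n$ is a function with $\int w_\gamma|p_n|\,dy<\infty$, and the following hold as $n\to\infty$.
\begin{description}
\item[(a)] There are constants $\sC_1=\sC_1(M,\gamma,\theta)$ and $\sC_2=\sC_2(M,\gamma)$ such that
\[
\sup_{f\in\cale(M,\gamma)}\Delta_n(f)\le \sC_1P\big[|\xi_n|>\tfrac12\big]^\theta+\sC_2\,\epsilon([\gamma+\cd]+1,n)+o(r_n).
\]
\item[(b)] Suppose that for every $\alpha$ there is $\varepsilon=\varepsilon(\alpha)\in(0,1)$ with
\begin{equation}\label{decay}
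\sup_n\sup_{\zeta\in\Lambda_n}r_n^{-1}|\zeta|^{\cd+1-\varepsilon}|\partial^\alpha\Phi_n(\zeta)|<\infty .
\end{equation}
Then
\[
\sup_{f\in\cale(M,\gamma)}\Delta_n(f)\le \sC_1P\big[|\xi_n|>\tfrac12\big]^\theta+o(r_n).
\]
\end{description}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorem 1 of \cite{Y13}, whose $\Phi_n^{2,\alpha}$ is our $i^{-|\alpha|}\partial^\alpha\Phi_n$. There
\[
\ell=2\big([d_1/2]+1+[(\mn+1)/2]\big)\vee(\cd+3),
\]
which exceeds $3\vee(\mn+1)$. Moreover, [B2] (ii) is assumed there with $\ell+1$ and $\ell$ in place of $4$ and $3$, and the coefficients of $\usig$ are assumed smooth. Theorem 2 of \cite{Y13} is its Theorem 1 for a particular choice of $\xi_n$. The uniform expansion of the truncated density (Lemma 3 there) is an intermediate result that we bypass and do not prove.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec5}

Below, $\sC$ denotes constants that may depend on fixed exponents and on the bounds in the assumptions, but not on $n$, $h$, $y$ or the test function. By [B2], $X_n$, $Q_n$ and $R_n$ are bounded in $\bbD_{4,\infty}$. The assumption $a<1/3$ says precisely that
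\begin{equation}\label{h3}
h_n^3=o(r_n).
\end{equation}

\subsection{Integration by parts under truncation}

We use the following facts from the Malliavin calculus. The operator $\delta$ is continuous from the Cameron--Martin-valued space $\bbD_{s,p}$ to $\bbD_{s-1,p}$ for $s\ge1$ and $p>1$. The operators $D$ and $\delta$ are local: if an element of $\bbD_{1,2}$ vanishes a.s.\ on an event, so does its image. See \cite[Propositions 1.5.7, 1.3.15 and 1.3.16]{Nualart}. They give the usual integration-by-parts bound.

\begin{lemma}\label{ibp}
Let $Y\in\bbD_{s+1,\infty}$ be a random vector and $B$ an event with $1_B\Delta_Y^{-1}\in\bigcap_pL^p$. If $G\in\bbD_{s,\infty}$ vanishes off $B$, then
\[
|E[G\,\partial^\alpha g(Y)]|\le\sC\,\|G\|_{s,4}\,\|g(Y)\|_2\qquad(g\in\cals,\ |\alpha|\le s).
\]
Here $\sC$ depends only on $s$, the dimension, and bounds for finitely many of the norms $\|Y\|_{s+1,p}$ and $\|1_B\Delta_Y^{-1}\|_p$.
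\end{lemma}

\begin{proof}
The derivatives of $G$ vanish off $B$, so $G/(\Delta_Y+\eta)$ converges in every $\bbD_{s,p}$ as $\eta\downarrow0$. By Cramer's rule and H\"older's inequality, $V_j=G\sum_k(\sigma_Y^{-1})_{jk}DY^k$ therefore satisfies $\|V_j\|_{s,p}\le\sC\|G\|_{s,p'}$ for $p<p'$. The chain rule gives
\[
E[G\,\partial_jg(Y)]=E[\langle Dg(Y),V_j\rangle]=E[g(Y)\,\delta(V_j)].
\]
The new weight $\delta(V_j)$ vanishes off $B$, and $\|\delta(V_j)\|_{s-1,p}\le\sC\|G\|_{s,p'}$. Iterate, with exponents decreasing from $4$ to $2$.
\end{proof}

Condition [B3] concerns $Q_n$. A negligible change of $\psi_n$ transfers it to $X_n$.

\begin{lemma}\label{trunc}
There are variables $\chi_n$, bounded in $\bbD_{3,\infty}$, with $0\le\chi_n\le\psi_n$ and $\|\psi_n-\chi_n\|_p=o(r_n)$ for every $p$, such that for every $\gamma>0$,
\begin{equation}\label{star}
\big|E[\chi_nG\,\partial^\alpha f(X_n+y)]\big|\le\sC\,w_\gamma(y)\,\|G\|_{3,8}
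\end{equation}
whenever $|\alpha|\le3$, $G\in\bbD_{3,\infty}$, $y\in\bbR^{\cd}$, $f\in\cals$ and $|f|\le w_\gamma$.
\end{lemma}

\begin{proof}
Let $t_n=r_n^{1/2}$ and $\chi_n=\psi_n\{1-\psi(\Delta_{X_n}/t_n)\}$. Since $X_n=Q_n+r_nR_n$, we have $\|\Delta_{X_n}-\Delta_{Q_n}\|_p=O(r_n)$. For every $p$ and all $t\ge t_n/2$, [B3] (iii) and Markov's inequality give
\begin{align*}
P[|\xi_n|\le1,\ \Delta_{X_n}\le t]
&\le P[|\xi_n|\le1,\ \Delta_{Q_n}\le2t]+P[|\Delta_{X_n}-\Delta_{Q_n}|>t]\\
&\le\sC\{t^p+(r_n/t)^p\}\le\sC t^p .
\end{align*}
(Finitely many $n$ are covered by enlarging $\sC$.) On $B_n=\{\chi_n\ne0\}$ we have $|\xi_n|\le1$ and $\Delta_{X_n}>t_n/2$. Hence $1_{B_n}\Delta_{X_n}^{-1}$ is bounded in every $L^p$.

The difference $\psi_n-\chi_n$ is $O(t_n^{-3})$ in every $\bbD_{3,p}$. It vanishes, with its derivatives, off the event $\{|\xi_n|\le1,\Delta_{X_n}\le t_n\}$, whose probability is $O(t_n^N)$ for every $N$. So $\|\psi_n-\chi_n\|_{3,p}=o(r_n)$ by H\"older's inequality, and $\chi_n$ is bounded in $\bbD_{3,\infty}$. Now apply Lemma \ref{ibp} to $X_n$, $\chi_nG$ and $g=f(\cdot+y)$.
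\end{proof}

\subsection{Smoothing by a fixed kernel}

Fix $\kappa\in C_c^\infty(\bbR^{\cd})$, supported in the unit ball and equal to $1$ near the origin. Define $K\in\cals$ by $\hat K=\kappa$. Its integral is $1$ and its other moments vanish. For $0<h\le1$ put
\[
S_hT(f)=T\Big(\int f(\cdot+hy)K(y)\,dy\Big).
\]
This is the convolution of $T$ with $h^{-\cd}K(\cdot/h)$. It is a smooth function with Fourier transform $\kappa(h\zeta)\hat T(\zeta)$, and $\wn{S_hT}\le\sC\wn T$. We shall use Taylor's formula in the form
\begin{equation}\label{taylor}
f(\cdot+hy)=\sum_{|\alpha|<s}\frac{(hy)^\alpha}{\alpha!}\partial^\alpha f
+h^s\sum_{|\alpha|=s}\frac{s\,y^\alpha}{\alpha!}\int_0^1(1-t)^{s-1}\partial^\alpha f(\cdot+thy)\,dt .
\end{equation}

\begin{lemma}\label{smooth}
{\rm(a)} Let $s\ge1$ and $\wn T<\infty$. Then $\wn{S_hT-T}\le\sC h^s\max_{|\alpha|=s}\wn{\partial^\alpha T}$. In particular, $T$ is a function if this maximum is finite.

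{\rm(b)} Suppose that $\lambda_n(f)\to\lambda(f)$ for all $f\in\cals$, and that $\sup_n\wn{\partial^\alpha\lambda_n}<\infty$ for $|\alpha|\le1$ and every $\gamma$. Then $\lambda$ is a function, and $\wn{\lambda_n-\lambda}\to0$ for every $\gamma$.
\end{lemma}

\begin{proof}
(a) Integrate \eqref{taylor} against $K$, apply $T$, and use $w_\gamma(\cdot+thy)\le w_\gamma(y)w_\gamma$. A limit of functions in total variation is a function.

(b) This is Rellich's compactness argument. The bounds pass to $\lambda$, so by (a) it suffices to show $\wn{S_h(\lambda_n-\lambda)}\to0$ for fixed $h$. The value of $S_h(\lambda_n-\lambda)$ at $y$ is $(\lambda_n-\lambda)(h^{-\cd}K((y-\cdot)/h))$. It tends to $0$, and for every $N$ its modulus is at most $\|\lambda_n-\lambda\|_{(N)}/w_N(y)$ times a constant depending on $h$ and $N$. Take $N>\gamma+\cd$ and use dominated convergence.
\end{proof}

The next lemma allows us to apply (a) to the limiting terms.

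\begin{lemma}\label{limit}
$\wn{\partial^\alpha T_1}<\infty$ for $|\alpha|\le3$, and $\wn{\partial^\alpha T_{\osig}}<\infty$ for $|\alpha|\le1$.
\end{lemma}

\begin{proof}
For $T_1$, let $n\to\infty$ in \eqref{star} with $G=1$ and $y=0$, using \eqref{law} and $\chi_n\to^p1$.

For $T_{\osig}$, note first, as in \cite{Y13}, that Fischer's inequality gives $\Delta_{Q_n}\le\Delta_{M_n+W_\infty}\Delta_{F_\infty}$. Hence $\Delta_{F_\infty}^{-1}\in\bigcap_pL^p$ by [B3] and Fatou's lemma. Conditioning on $\calf$ and integrating by parts in $z$, we write $\partial^\alpha T_{\osig}(f)$ as a finite sum of terms
\[
\pm\int E\big[G_z\,\partial_x^\beta f(z,F_\infty)\big]\,dz,\qquad
G_z=c_j\,\partial_z^m\phi(z;W_\infty,C_\infty),\quad|\beta|\le\mn+1\le\ell .
\]
Every derivative of $\phi(z;W,C)$ in $(z,W,C)$ is $\phi$ times a polynomial in $z,W,C^{-1}$, and
\[
\phi(z;W,C)\le\sC(\det C)^{-1/2}(1+|W|+|C|)^{2N}(1+|z|)^{-N}
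\]
for every $N$. The chain rule, applied to $C_\infty+\eta I$ with $\eta\downarrow0$, thus gives $G_z\in\bbD_{\ell,\infty}$ and $\|G_z\|_{\ell,4}\le\sC(1+|z|)^{-N}$ for every $N$. Apply Lemma \ref{ibp} with $Y=F_\infty$ and $B=\Omega$, and integrate in $z$.
\end{proof}

\subsection{The random mollifier}\label{sec53}

From now on $h=h_n$. Put
\[
A_n=h^{-2}r_n\mathring C_n,\qquad b_n=h^{-1}r_nR_n .
\]
Both sequences are bounded in $\bbD_{3,\infty}$, since $r_n\le h^2\le h$. By [B3] (ii), $|A_n|\le1$ on $\{\psi_n\ne0\}$. The definitions give the identity
\begin{equation}\label{identity}
e_n(u)\Psi_\infty(\zeta)=e^{i\zeta\cdot X_n}\exp\big(\tfrac12A_n[(hu)^{\otimes2}]-ib_n\cdot h\zeta\big).
\end{equation}
Take $\rho\in C_c^\infty(\bbR^d\otimes\bbR^d)$ with $\rho(A)=1$ for $|A|\le1$. Let $k(A,y)$ be the inverse Fourier transform in $\zeta$ of $\rho(A)\kappa(\zeta)\exp(\frac12A[u^{\otimes2}])$. It is a Schwartz function of $(A,y)$. Define
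\[
K_n(y)=k(A_n,y+b_n),\qquad \calk_nf=\int f(X_n+hy)K_n(y)\,dy,\qquad U_n(f)=E[\psi_n\calk_nf].
\]
The chain rule and the inequality $w_N(y)\le w_N(y+b_n)w_N(b_n)$ show that, for all $p$ and $N$,
\begin{equation}\label{kernel}
\|K_n(y)\|_{3,p}\le\sC(1+|y|)^{-N},\qquad
|\calk_nf|\le\sC\,w_\gamma(X_n)w_\gamma(b_n)\quad\text{if }|f|\le w_\gamma .
\end{equation}
In particular $U_n$ is a finite measure. On $\{\psi_n\ne0\}$ we have
\[
\hat K_n(\zeta)=\kappa(\zeta)\exp\big(\tfrac12A_n[u^{\otimes2}]-ib_n\cdot\zeta\big).
\]
This has two consequences. First, taking $f(y)=e^{i\zeta\cdot y}$ and using \eqref{identity},
\begin{equation}\label{Uhat}
\hat U_n(\zeta)=\kappa(h\zeta)\big\{E[\psi_ne^{i\zeta\cdot X_\infty}]+\Phi_n(\zeta)\big\}.
\end{equation}
Second, differentiating $\hat K_n$ at the origin, we find on $\{\psi_n\ne0\}$ that
\begin{equation}\label{moments}
\int K_n\,dy=1,\qquad\int hy\,K_n\,dy=-r_nR_n,\qquad\int(hy)^{\otimes2}K_n\,dy=-r_n\mathring C_n+r_n^2R_n^{\otimes2},
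\end{equation}
where $\mathring C_n$ occupies the $z$-block. Formula \eqref{Uhat} links $U_n$ to the hypotheses, while \eqref{moments} links it to the law $P^{X_n}$ of $X_n$, as follows.

\begin{lemma}\label{key}
$\wn{P^{X_n}-U_n-r_nT_{\usig}}\le\sC\pi_n^\theta+o(r_n)$, and $T_{\usig}$ is a function with $\wn{T_{\usig}}<\infty$.
\end{lemma}

\begin{proof}
Let $f\in\cals$ with $|f|\le w_\gamma$, and put
\[
\lambda_n(f)=E\big[\chi_n\big\{R_n\cdot\nabla f(X_n)+\tfrac12\mathring C_n[\nabla_z^2f(X_n)]\big\}\big].
\]
Evaluate \eqref{taylor} with $s=3$ at $X_n$, integrate it against $\chi_nK_n(y)$, and take expectations. By \eqref{moments},
\begin{align*}
E[\chi_n\calk_nf]={}&E[\chi_nf(X_n)]-r_n\lambda_n(f)+\tfrac12r_n^2E\big[\chi_nR_n^{\otimes2}[\nabla^2f(X_n)]\big]\\
&+h^3\sum_{|\alpha|=3}\frac3{\alpha!}\int\!\!\int_0^1(1-t)^2y^\alpha\,E\big[\chi_nK_n(y)\,\partial^\alpha f(X_n+thy)\big]\,dt\,dy .
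\end{align*}
By \eqref{star}, \eqref{kernel} and \eqref{h3}, the last two terms are $O(r_n^2+h^3)=o(r_n)$, uniformly in $f$.

Next, $\calk_nf$ and $f(X_n)$ are bounded in every $L^p$, uniformly in $f$, and $\|1-\psi_n\|_{1/\theta}\le\pi_n^\theta$. By H\"older's inequality and Lemma \ref{trunc}, we may replace $\chi_n$ by $\psi_n$ on the left, and by $1$ in the first term on the right, at a cost $\sC\pi_n^\theta+o(r_n)$. Therefore
\[
\wn{P^{X_n}-U_n-r_n\lambda_n}\le\sC\pi_n^\theta+o(r_n).
\]

Finally, $\lambda_n(f)\to T_{\usig}(f)$ for each $f\in\cals$, by \eqref{law}, \eqref{adaptive}, $\chi_n\to^p1$ and uniform integrability. Since $\lambda_n$ involves only two derivatives of $f$, \eqref{star} bounds $\wn{\partial^\alpha\lambda_n}$ for $|\alpha|\le1$ and every $\gamma$. Lemma \ref{smooth} (b) shows that $T_{\usig}$ is a function and $\wn{\lambda_n-T_{\usig}}\to0$.
\end{proof}

\subsection{Error bounds}

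\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{smooth} (a), \ref{limit} and \ref{key}, $p_n$ is a function with $\wn{p_n}<\infty$. Moreover,
\[
\sup_{f\in\cale(M,\gamma)}\Delta_n(f)\le2^\gamma M\wn{P^{X_n}-p_n}.
\]

(a) Let $\nu_n(f)=E[\psi_nf(X_\infty)]$, and define $J_n\in\cals$ by $\hat J_n(\zeta)=\kappa(h\zeta)(\Phi_n-r_n\tilde\Phi)(\zeta)$. Then \eqref{Uhat} reads $U_n=S_h\nu_n+r_nS_hT_{\osig}+J_n$. Consequently,
\[
P^{X_n}-p_n=(P^{X_n}-U_n-r_nT_{\usig})+S_h(\nu_n-T_1)+(S_hT_1-T_1)+r_n(S_hT_{\osig}-T_{\osig})+J_n .
\]
We estimate the five terms in $\wn{\cdot}$. The first is bounded by Lemma \ref{key}. The second is at most $\sC\pi_n^\theta$, by H\"older's inequality. The third and fourth are $O(h^3)$ and $O(r_nh)$ by Lemmas \ref{smooth} (a) and \ref{limit}, so both are $o(r_n)$. For the fifth, let $m=[\gamma+\cd]+1>\gamma+\cd$. Since $\hat J_n$ is supported in $\Lambda_n$ and $h\le1$, Fourier inversion and Leibniz's rule give
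\[
\wn{J_n}\le\sC\sup_yw_m(y)|J_n(y)|\le\sC\max_{|\alpha|\le m}\int|\partial^\alpha\hat J_n|\,d\zeta\le\sC\,\epsilon(m,n),
\]
with constants depending only on $\gamma$ and $\cd$. This proves (a).

(b) Fix $\alpha$ and put $g_n=r_n^{-1}\partial^\alpha\Phi_n$. The bound \eqref{decay} is not integrable at the origin, so we first show that $g_n$ is uniformly bounded on the unit ball. For a unit vector $e$ and $0<s\le1$, \eqref{decay} gives
\[
\Big|\frac{d^j}{ds^j}g_n(se)\Big|\le\sC s^{-\cd-1}\qquad(0\le j\le\cd+2).
\]
Taylor's formula about $s=1$ then yields
\[
|g_n(te)|\le\sC+\sC\int_t^1(s-t)^{\cd+1}s^{-\cd-1}\,ds\le2\sC\qquad(0<t\le1).
\]
Together with \eqref{decay}, this shows $|g_n(\zeta)|\le\sC(1+|\zeta|)^{-(\cd+1-\varepsilon)}$ on $\Lambda_n$, which is an integrable bound. By [B4], $g_n\to\partial^\alpha\tilde\Phi$ pointwise, and the limit obeys the same bound. Dominated convergence gives $\epsilon(m,n)=o(r_n)$, and (b) follows from (a).
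\end{proof}

\end{document}
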